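\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\inte}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title[Quadratic growth via Poincar\'e--Birkhoff]{Quadratic growth of geodesics on the two-sphere via the Poincar\'e--Birkhoff theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Albach's theorem that a reversible Finsler two-sphere has at least quadratically many closed geodesics, counted by length. The proof works with one Lyusternik--Schnirelmann geodesic. If its Birkhoff return map is defined everywhere, any shorter closed geodesic yields a twist by Stokes' theorem. If not, the return map twists infinitely on a subannulus. In both cases Franks' form of the Poincar\'e--Birkhoff theorem produces the geodesics. Neither holomorphic curves nor transverse foliations are needed.
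\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Historical overview}
For a Finsler metric $F$ on $S^2$, let $P^t(F)\in\{0,1,\dots,\infty\}$ count the prime closed geodesics of length at most $t$, where geodesics with the same image are counted once.

In the Riemannian case, Lyusternik and Schnirelmann found three simple closed geodesics. Bangert \cite{Ban} and Franks \cite{Fr92} proved that there are infinitely many closed geodesics, and Hingston \cite{Hin} obtained a lower bound of order $t/\log t$. De Philippis, Marini, Mazzucchelli and Suhr \cite{DMMS} carried the two existence theorems over to reversible Finsler metrics. Under a condition on the rotation number of a simple closed geodesic, quadratic growth follows from work of Angenent \cite{Ang} and of Hryniewicz, Momin and Salom\~ao \cite{HMS}.

Albach \cite{Alb} proved quadratic growth with no condition. His argument has two parts. When a Birkhoff annulus is a global surface of section, he uses the main theorem of \cite{Fr92} and Le Calvez's transverse foliations \cite{LC} to count periodic orbits of annulus maps; such a count is also proved by Liu, Wang and Yan \cite{LWY}. Otherwise he computes the cylindrical contact homology of a model flow in the complement of a four-component link, and transfers the result by neck stretching. A recent preprint \cite{BS} announces Birkhoff sections for all Reeb flows on closed three-manifolds; it is not used here.

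\subsection*{Main result}
We prove Albach's theorem in the following form.

\begin{thm}\label{mainint}
For every reversible Finsler metric $F$ on $S^2$ there is a constant $c>0$ such that $P^t(F)\ge ct^2$ for all large $t$. In particular,
\[
\liminf_{t\to\infty}\frac{\log P^t(F)}{\log t}\ge 2 .
\]
\end{thm}

The proof rests on three quoted results: the curve shortening flow, the Lyusternik--Schnirelmann theorem derived from it, and Franks' 1988 version of the Poincar\'e--Birkhoff theorem. All three also underlie \cite{Alb}. The remaining tools are classical, such as Sturm comparison and the Oxtoby--Ulam theorem. Contact homology, transverse foliations, and the theorems of \cite{Ang,Ban,Fr92,Hin,HMS,LWY} are not used.

\subsection*{Method}
Let $\gamma$ be the longest of the three Lyusternik--Schnirelmann geodesics, scaled to have length $1$. It is unstable, so it can be pushed to a strictly convex curve on either side. Curve shortening then moves each of these two curves monotonically, either to a point or to a simple closed geodesic.

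Suppose that both curves shrink to points. Then Birkhoff's return map \cite{Bir} is a diffeomorphism of a closed annulus, and a closed geodesic shorter than $\gamma$ gives a periodic point whose action is not an integer. If this point and the boundary have different rotation numbers, we have a twist. If not, Stokes' theorem gives a twist around the periodic point (Lemma \ref{action}). This computation replaces \cite{Fr92} and \cite{LC}.

Suppose instead that one of the curves converges to a closed geodesic. The geodesics tangent to the moving curve still return to $\gamma$, and they wind around the limit geodesic more and more often. They form a subannulus on which the return map has infinite twist. We cut the map off where the twist is very large and extend it to the whole annulus, keeping the twist large (Theorem \ref{extension}). A periodic orbit of prescribed period and winding number cannot visit the modified region, so it is a true closed geodesic. This replaces contact homology.

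Several ingredients have earlier sources. The division into two cases is Bangert's \cite{Ban}. Contreras, Knieper, Mazzucchelli and Schulz \cite{CKMS} reproved it with curve shortening, and Betel\'u, Gulliver and Littman \cite{BGL} used that flow to build convex foliations. Counting periodic orbits by fractions goes back to Neumann \cite{Neu}, and passing to another annulus to find a twist appears in \cite{Alb,LWY}. For the relations between return time, action and mean winding, see \cite{ABHS,BHS}. Rotation around a periodic point is also used for a quadratic count of Reeb orbits in \cite[Section 7.3]{Reg}. Modifying a system and then excluding spurious orbits by their winding is familiar from superlinear oscillators \cite{Har}. What this paper adds are the two ways of finding a twist described above.

\subsection*{Organization of the paper}
Section \ref{annulus} treats annulus maps. Section \ref{convex} chooses $\gamma$ and constructs the convex curves. Section \ref{return} studies the return maps, and Section \ref{final} proves the main theorem.

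\section{Dynamics of annulus maps}\label{annulus}

Let $A=\R/\Z\times[0,\pi]$, with coordinates $(x,\alpha)$ and boundary circles $\partial_0=\{\alpha=0\}$ and $\partial_\pi=\{\alpha=\pi\}$. Put
\[
\lambda=\cos\alpha\,dx .
\]
Area on $A$ is measured by $d\lambda=\sin\alpha\,dx\wedge d\alpha$.

\begin{defi}
An \emph{annulus map} is a homeomorphism of a compact annulus that preserves the orientation and each boundary circle. A \emph{displacement} of a map $h$ from a subset of $A$ to $A$ is a continuous real function $\Delta$ with $x\circ h=x+\Delta \pmod 1$. For an annulus map, choosing a displacement is the same as choosing a lift to the universal cover. The \emph{rotation number} of a point $z$ is then $\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\Delta(h^jz)$, if the limit exists.
\end{defi}

All points of one boundary circle have a rotation number, and it is the same for all of them.

\begin{thm}[Franks {\cite[Corollary 2.4]{Fr88}}]\label{PB}
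Let $h$ be an annulus map of $A$ preserving a finite Borel measure of full support, and let $\Delta$ be a displacement of $h$. Suppose that two points have rotation numbers $\rho_1<\rho_2$. Then for every reduced fraction $p/q\in(\rho_1,\rho_2)$ there is a point $z$ with
\[
h^q(z)=z,\qquad \sum_{j=0}^{q-1}\Delta(h^jz)=p .
\]
\end{thm}

We say that a function of $t$ \emph{grows at least quadratically} if it is at least $ct^2$ for some $c>0$ and all large $t$.

\begin{lem}\label{count}
In any non-empty open interval, the number of reduced fractions with denominator at most $t$ grows at least quadratically.
\end{lem}

\begin{proof}
The interval contains $[j/m,(j+1)/m]$ for some integers $j$ and $m\ge1$. Apply the injection $s\mapsto(j+s)/m$ to the fractions in $[0,1]$ with denominator at most $t/m$. Their number is asymptotic to $3t^2/(\pi m)^2$ by \cite[Section 18.5]{HW}.
\end{proof}

The next lemma will settle the case of a globally defined return map.

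\begin{lem}\label{action}
Let $h$ be a diffeomorphism of $A$ and $\sigma\colon A\to\R$ a smooth function such that
\[
h^*\lambda-\lambda=d\sigma,\qquad h(x,0)=(x+\sigma(x,0),0).
\]
Suppose that $h$ has an interior fixed point $z$ with $\sigma(z)\notin\Z$. Then the number of interior periodic orbits of $h$ of period at most $t$ grows at least quadratically.
\end{lem}

\begin{proof}
The map $h$ is an area-preserving annulus map. Let $\Delta$ be its displacement with $\Delta(z)=0$. If the rotation number of $\partial_0$ is not zero, Theorem \ref{PB} and Lemma \ref{count} give the claim, since boundary orbits account for at most two fractions.

Otherwise $\Delta$ vanishes at some $w\in\partial_0$. Then $h(w)=w$ and $\sigma(w)\in\Z$. Let $\beta$ be a straight segment from $z$ to $w$. The form $\lambda'=\lambda+dx$ is a primitive of the area form that vanishes on $\partial_\pi$, and $h^*\lambda'-\lambda'=d(\sigma+\Delta)$. Hence
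\begin{equation}\label{flux}
\int_{h\beta}\lambda'-\int_\beta\lambda'=\sigma(w)-\sigma(z)\neq0 .
\end{equation}

Form a new compact annulus $B$ from $A$ by collapsing $\partial_\pi$ to a point and blowing up $z$ to its circle of directions. Then $h$ induces an area-preserving annulus map of $B$, and $\beta$ joins the two boundary circles of $B$. Identify the universal cover $\tilde B$ with $\R\times[0,1]$, with first coordinate $\xi$, so that the deck transformations are the integer translations and $\tilde\beta=\{\xi=0\}$ is a lift of $\beta$. Let $H$ be the lift of the map that fixes the lifts of $w$. For this lift, $w$ has rotation number zero.

For a large integer $m$, apply Stokes' theorem to the region between $\tilde\beta$ and $\{\xi=m\}$, and to the region between $H\tilde\beta$ and $\{\xi=m\}$. The two regions have the same boundary arc over $\partial_0$. The blown-up circle and the collapsed circle contribute nothing to the integrals of $\lambda'$. So, up to sign, the two areas differ by \eqref{flux}. With $R=\{\xi\ge0\}$, this gives
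\[
0\ne\int_{\tilde B}(\mathbf 1_R-\mathbf 1_{H(R)})
=\int_{\tilde B}(\mathbf 1_R\circ H-\mathbf 1_R)
=\int_B\big(\lfloor\xi\circ H\rfloor-\lfloor\xi\rfloor\big).
\]
The first equality uses invariance of area, and the second follows by summing over deck transformations.

The last integrand is a bounded function on $B$, and the limits of its time averages are the rotation numbers. By Birkhoff's ergodic theorem, some point of $B$ has a non-zero rotation number. Now apply Theorem \ref{PB} and Lemma \ref{count} on $B$. The boundary of $B$ and the collapsed point account for at most three fractions. All other fractions give distinct periodic orbits in the interior of $A$.
\end{proof}

We also need to extend area-preserving maps.

\begin{lem}\label{OU}
Let $E_-,E_+\subset A$ be compact annuli, each bounded by $\partial_0$ and a smooth closed curve in $\inte A$. Every homeomorphism $E_-\to E_+$ that preserves $\partial_0$, the orientation and the area extends to an area-preserving annulus map of $A$.
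\end{lem}

\begin{proof}
The closures of $A\setminus E_\pm$ are compact annuli of equal area. First extend the map by any homeomorphism between them. The target annulus then carries two measures, the area and the image of the area. They have equal mass and full support, and they vanish on points and on the boundary. By the Oxtoby--Ulam theorem, any two such measures differ by a homeomorphism that fixes the boundary pointwise. (This is \cite[Theorem 2]{OU} for a square; cut the annulus along an arc that is null for both measures.) Compose with this homeomorphism.
\end{proof}

\section{Curve shortening and convex curves}\label{convex}

From now on $F\colon TS^2\to[0,\infty)$ is a reversible Finsler metric. This means that $F(sv)=|s|F(v)$ for $s\in\R$, and that away from the zero section $F$ is smooth and $F^2$ has positive definite fibrewise Hessian. Geodesics have unit speed. By reversibility, two geodesics that are tangent at a point have the same image.

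\subsection{Curve shortening}
Fix an auxiliary Riemannian metric, with norm $|\cdot|$ and length element $ds$. For an embedded closed curve $c(u)$ with unit normal $N$, put
\[
V=\frac1{|\dot c|}\Big(\frac{d}{du}\partial_{\dot c}F-\partial_cF\Big)(N).
\]
When $F=|\cdot|$, this is the geodesic curvature. Suppose that $c$ is a graph $y(x)$ in a chart, with $N$ pointing to the side of larger $y$. Let $G(x,y,y')$ be the value of $F$ on the vector $(1,y')$ at $(x,y)$. Then
\begin{equation}\label{graph}
V=m(x,y,y')\Big(\frac d{dx}G_{y'}-G_y\Big),\qquad m>0,\quad G_{y'y'}>0,
\end{equation}
with $m$ smooth. Geodesics are the solutions of $V=0$. Comparing second derivatives in \eqref{graph} gives the following fact.
\begin{quote}
$(\ast)$ If $V>0$ at a point of $c$, then near that point the tangent geodesic lies strictly on the side of $c$ opposite to $N$, except at the point of tangency.
\end{quote}

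The next theorem comes from work of Grayson, Angenent and Oaks \cite{Gra,Oak}.

\begin{thm}[{\cite[Theorem 2.1 and Section 2.2]{DMMS}}]\label{CSF}
Every smooth embedded closed curve is the initial value of a maximal smooth solution $c_t$, $t\in[0,t_{\max})$, of $\partial_tc_t=VN$. The curves $c_t$ are embedded, and their Finsler length satisfies $\frac d{dt}L(c_t)=-\int_{c_t}V^2ds$. If $L(c_t)$ does not tend to zero, then $t_{\max}=\infty$.
\end{thm}

\subsection{An unstable geodesic}
Near a simple closed geodesic $\gamma$, choose coordinates $(x,y)$ with $\gamma(x)=(x,0)$. The linearization of $\frac d{dx}G_{y'}-G_y$ at $y=0$ is the Jacobi operator
\[
\J\varphi=(a_1\varphi')'+a_0\varphi,\qquad a_1>0,
\]
whose coefficients are periodic. The second variation of length is $-\int\varphi\,\J\varphi\,dx$. By Sturm--Liouville theory, the largest eigenvalue $\mu$ of $\J$ on $L(\gamma)$-periodic functions is simple and has a positive eigenfunction. We call $\gamma$ \emph{unstable} if $\mu>0$.

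\begin{thm}[Lyusternik--Schnirelmann, in the form of {\cite[Theorem 1.3(iii)]{DMMS}}]\label{LS}
Suppose that $(S^2,F)$ has only finitely many simple closed geodesics with length in any given compact interval. Then it has simple closed geodesics $\gamma_1,\gamma_2,\gamma_3$ with $L(\gamma_1)<L(\gamma_2)<L(\gamma_3)$, such that $\gamma_i$ has non-zero local homology in degree $i$ with $\Z/2$ coefficients.
\end{thm}

Only the following consequence is used; compare \cite[Remark 1.1]{CKMS}.

\begin{cor}\label{choice}
If $P^t(F)<\infty$ for all $t$, then there are an unstable simple closed geodesic $\gamma$ and a simple closed geodesic $\delta$ with $L(\delta)<L(\gamma)$.
\end{cor}

\begin{proof}
Take $\gamma=\gamma_3$ and $\delta=\gamma_1$. By hypothesis all closed geodesics are isolated. The local homology of an isolated closed geodesic vanishes in degrees above the sum of its index and nullity; see \cite{GM}, and \cite[Section 4]{DMMS} for Finsler metrics. If $\mu\le0$, then $\gamma$ has index $0$ and nullity at most $1$, which rules out degree $3$.
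\end{proof}

For the rest of this section and in Section \ref{return}, fix an unstable simple closed geodesic $\gamma$ and scale $F$ so that $L(\gamma)=1$. Let $\varphi>0$ be periodic with $\J\varphi=\mu\varphi$. Let $D_1,D_2$ be the closed discs bounded by $\gamma$.

\begin{lem}\label{cross}
There is $T>0$ such that every non-zero solution of $\J J=0$ changes sign in every open interval of length $T$. Moreover, the set of vectors $\pm\dot\gamma(x)$ has an open neighbourhood $W$ in the unit tangent bundle such that every geodesic starting in $W$ meets $\gamma$ within time $T+1$.
\end{lem}

\begin{proof}
The quotient $u=J/\varphi$ satisfies $(a_1\varphi^2u')'+\mu\varphi^2u=0$. Both coefficients are positive and periodic, so Sturm comparison with a constant coefficient equation gives the first claim.

A geodesic starting near $\pm\dot\gamma(x_0)$ is a graph $y(x)$ over $[x_0-T,x_0+T]$, where $x$ is lifted to $\R$. Write $(y(x_0),y'(x_0))=s\nu$ with $\nu$ a unit vector of $\R^2$. Then $y/s$ extends smoothly to $s=0$, where it is the solution of $\J J=0$ with initial data $\nu$. The pairs $(x_0,\nu)$ form a compact set. So for all small $s>0$, the function $y$ changes sign on both sides of $x_0$.
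\end{proof}

\subsection{A foliation by convex curves}
Let $D$ be one of the discs $D_1,D_2$.

\begin{lem}\label{foliation}
There are smooth embedded closed curves $c_r(u)$, $r\in[0,\infty)$, bounding closed discs $D^r\subset D$, with the following properties.
\begin{enumerate}
\item $c_0=\gamma$, and $D^s\subset\inte D^r$ for $s>r$.
\item The family is continuous in the $C^1$ topology. For $r>1$ it is smooth, and $\partial_rc_r$ is transverse to $c_r$.
\item For $r>0$, the curve $c_r$ has $V>0$ for the normal pointing into $D^r$.
\item The curves cover $D\setminus K$, where $K=\bigcap_rD^r$. The set $K$ is either a point or a closed disc bounded by a simple closed geodesic.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the sign of $y$ so that $D=\{y\ge0\}$ near $\gamma$. On the graph $y=s\varphi(x)$, the bracket in \eqref{graph} equals $s\mu\varphi+O(s^2)$. So for small $\epsilon$, the graphs with $0<s\le\epsilon$ have $V>0$. Take $c_r(x)=(x,r\epsilon\varphi(x))$ for $r\in[0,1]$. Continue the family by applying Theorem \ref{CSF} to $c_1$, with the time interval reparametrized to $[1,\infty)$.

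The inequality $V>0$ persists. Indeed, for local graphs the flow is an autonomous equation $y_t=\Phi(x,y,y_x,y_{xx})$ with $\partial\Phi/\partial y_{xx}>0$. Hence $y_t$, which is a positive multiple of $V$, solves a linear parabolic equation. By the strong maximum principle there is no first time at which $V$ has a zero. The curves therefore move strictly inwards and sweep out $D\setminus K$. It remains to identify $K$.

If the lengths tend to zero, then so does the diameter of one of the two discs bounded by $c_r$. This disc is $D^r$, because the other one contains $S^2\setminus D$. So $K$ is a point.

Otherwise the flow exists for all time, and $\int V^2ds\to0$ along a sequence of times tending to infinity. Since the lengths are bounded, also $\int|V|\,ds\to0$. When parametrized by Finsler arc length, these curves solve the geodesic equation up to an error bounded by a constant times $|V|$. By Gronwall's inequality, a subsequence converges in $C^1$ to a closed geodesic. As a limit of embedded curves it has no transverse self-intersection, so its image is a simple closed geodesic. Because the discs are nested, this image is $\partial K$. The set $D\setminus K$ is connected, open in $D$, and contains $\gamma$. It is therefore the half-open annulus between $\gamma$ and $\partial K$, and $K$ is a disc.
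\end{proof}

We write $K_i$ for the set $K$ in $D_i$. We regard $r$ as a continuous function $D\to[0,\infty]$, with level sets $c_r$ and with $r=\infty$ on $K$.

\begin{lem}\label{escape}\leavevmode
\begin{enumerate}
\item Along a geodesic in $\{0<r<\infty\}$, the function $r$ has no local minimum. Starting from a tangency with some $c_r$, $r>0$, it decreases strictly in both time directions as long as it is positive.
\item For each $R<\infty$, the geodesic segments in $\{0<r\le R\}$ have bounded length. If $K$ is a point, this also holds for $R=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A transverse crossing of $c_r$ is not a local minimum, and by $(\ast)$ a tangency is a strict local maximum. A continuous function without local minima decreases strictly on moving away from a strict local maximum.

(2) Suppose that there are arbitrarily long segments. After their final pieces of length $T+1$ are removed, their velocities avoid $W$, by Lemma \ref{cross}. A limit of the velocities at the midpoints gives a complete geodesic in $\{r\le R\}$ whose velocity avoids $W$. All geodesics in its orbit closure have these two properties. None of them meets $\gamma$, since it stays in $D$ and would have to be tangent to $\gamma$. So $r$ attains a positive minimum on this compact invariant set. The minimum is finite, also when $R=\infty$ and $K$ is a point. This contradicts (1).
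\end{proof}

\section{The return maps}\label{return}

\subsection{Birkhoff annuli}
For a unit vector $v$ at $\gamma(x)$, define $\alpha\in[0,\pi]$ by
\[
\cos\alpha=\partial_vF(v)\,\dot\gamma(x).
\]
The Hessian $\partial_v^2F(v)$ is positive semidefinite with kernel $\R v$. Hence, on the unit circle at $\gamma(x)$, the right-hand side has exactly two critical points $v=\pm\dot\gamma(x)$. They are non-degenerate, with values $\pm1$. So for each $i$, the coordinates $(x,\alpha)$ identify $A$ diffeomorphically with the annulus of unit vectors along $\gamma$ that point into $D_i$ or are tangent to $\gamma$. The geodesic flow is the Reeb flow of the Hilbert form $\partial_vF$, and this form restricts to $\lambda$ on both annuli.

For $z\in\inte A$, follow the geodesic that enters $D_i$ with velocity $z$. If it meets $\gamma$ again, let $\tau_i(z)$ be the first time it does so, and let $f_i(z)\in A$ be its velocity at that time. The crossing is transverse, so $\tau_i$ and $f_i$ are smooth on an open set. Since a Reeb flow preserves its contact form,
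\begin{equation}\label{exact}
f_i^*\lambda-\lambda=d\tau_i .
\end{equation}
In particular, $f_i$ preserves area and orientation.

\begin{lem}\label{boundary}
The maps $\tau_i$ and $f_i$ are defined near $\partial A$ and extend smoothly to it. The extension of $f_i$ maps each boundary circle bijectively to itself, and
\begin{equation}\label{top}
f_i(x,0)=(x+\tau_i(x,0),0).
\end{equation}
If $K_i$ is a point, then $f_i$ is a diffeomorphism of $A$.
\end{lem}

\begin{proof}
For small $\alpha$, write the geodesic with velocity $(x_0,\alpha)$ as a graph $y(x)$, as in Lemma \ref{cross}. Then $y/\alpha$ extends smoothly to $\alpha=0$, where it is a non-zero solution of $\J J=0$ vanishing at $x_0$. This solution has a next zero, and all its zeros are simple. The implicit function theorem gives the smooth extension and \eqref{top}. The same argument applies at $\alpha=\pi$. It also applies in backward time, which gives the inverse map. If $K_i$ is a point, then $f_i$ and its inverse are defined everywhere by Lemma \ref{escape}(2).
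\end{proof}

\subsection{Infinite twist}
When $K_i$ is a disc, $f_i$ need not be defined on all of $A$. The following theorem provides a substitute. Note that $U_i$, $\Delta_i$, $\kappa$ and $C$ do not depend on $M$.

\begin{thm}\label{extension}
For $i=1,2$ there are a subset $U_i\supset\partial_0$ of the domain of $f_i$, a displacement $\Delta_i$ of $f_i|_{U_i}$ equal to $\tau_i$ on $\partial_0$, and constants $\kappa,C>0$, such that
\begin{equation}\label{length}
\Delta_i\ge\kappa\tau_i-C\quad\text{on }U_i
\end{equation}
and the following holds. For every $M>0$ there is an area-preserving annulus map $h_i$ of $A$, with a displacement $\Delta_i'$, such that each $z\in A$ satisfies at least one of the conditions
\begin{itemize}
\item[(a)] $z\in U_i$, $h_i(z)=f_i(z)$ and $\Delta'_i(z)=\Delta_i(z)$;
\item[(b)] $\Delta'_i(z)\ge M$.
\end{itemize}
Condition \textup{(a)} holds on $\partial_0$. If $K_i$ is a disc, then \textup{(b)} holds on $\partial_\pi$.
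\end{thm}

\begin{proof}
If $K_i$ is a point, take $U_i=A$ and $h_i=f_i$. Then \eqref{length} holds by compactness. From now on assume that $K_i$ is a disc, and drop the index $i$.

\smallskip
\emph{Step 1: the geodesics tangent to the convex curves.}
Let $\Sigma\cong S^1\times(0,\infty)$ be the set of unit vectors $\dot c_r(u)/F(\dot c_r(u))$ with $r>0$. Write $\Sigma_I$ for the part where $r\in I$. By Lemma \ref{escape}, the geodesic with velocity $v\in\Sigma$ first reaches $\gamma$ after a finite time $t_+(v)$ forwards and $t_-(v)$ backwards. We call the resulting segment the \emph{chord} of $v$. It avoids $K$. Let $e_-(v),e_+(v)\in\inte A$ be its initial and final velocities. Then
\[
f\circ e_-=e_+,\qquad \tau\circ e_-=t_-+t_+ .
\]
The maps $t_\pm$ and $e_\pm$ are continuous, because chords meet $\gamma$ transversely. The maps $e_\pm$ are injective, because $v$ is the velocity at the unique maximum of $r$ on its chord.

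As $r\to0$, the vectors of $\Sigma$ approach the orbit $\dot\gamma$, while $t_\pm$ stay bounded by Lemma \ref{escape}(2). So $e_\pm(v)$ tends uniformly to $\partial_0$. Add a point at the end $r=0$ of $\Sigma$, and collapse $\partial_0$ to a point in $A\setminus\partial_\pi$. Then $e_\pm$ become continuous injections between planes. By the Jordan curve theorem and invariance of domain,
\[
E_\pm^R=\partial_0\cup e_\pm(\Sigma_{(0,R]})
\]
is the compact annulus bounded by $\partial_0$ and $e_\pm(\Sigma_{\{R\}})$. By Lemma \ref{boundary}, $f$ restricts to a homeomorphism $E_-^R\to E_+^R$.

For $r>1$, the surface $\Sigma$ is a smooth section of the unit tangent bundle. Its only tangent vector at $v$ that projects to $v$ is tangent to the circle $\Sigma_{\{r\}}$. This is not the geodesic vector field, since $V\neq0$. So $\Sigma_{(1,\infty)}$ is transverse to the geodesic flow, and $e_\pm$ are smooth embeddings on it.

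\smallskip
\emph{Step 2: long chords wind many times.}
On the compact annulus between $\gamma$ and $\partial K$, choose a smooth map $\theta$ to $\R/\Z$ that satisfies $\theta(\gamma(x))=x$ and restricts to a diffeomorphism on $\partial K$. Let $w_-(v)$ and $w_+(v)$ be the integrals of $d\theta$ over the parts of the chord before and after $v$. We claim that there are $\kappa,C>0$ with
\begin{equation}\label{wind}
w_\pm\ge\kappa t_\pm-C/2\ \text{ on }\Sigma,\qquad\text{and that}\qquad t_\pm\to\infty\ \text{ uniformly as }r\to\infty .
\end{equation}

Consider a sequence of velocities of chords, taken at points where $r\to\infty$. Every limit vector is based on $\partial K$. It is tangent to $\partial K$, since otherwise nearby chords would enter $K$. As $\partial K$ is a geodesic disjoint from $\gamma$, this proves the second claim. It also gives $r_0>1$ and $\kappa>0$ such that $|d\theta|\ge\kappa$ on all velocities of chords at points with $r\ge r_0$.

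Since $\int_{c_r}d\theta=1$, the sign of $d\theta$ is positive on $\Sigma_{[r_0,\infty)}$. By Lemma \ref{escape}(1), the part of the chord of $v$ in $\{r\ge r_0\}$ is either empty or an interval containing the base point of $v$. By continuity, $d\theta\ge\kappa$ on the velocities along this whole part. The rest of the chord has bounded length by Lemma \ref{escape}(2), and $d\theta$ is bounded. This proves \eqref{wind}.

Set $U=\partial_0\cup e_-(\Sigma)$. For $z\in U$, let $\Delta(z)$ be the integral of $d\theta$ along the geodesic with initial velocity $z$, up to time $\tau(z)$. This is a displacement of $f|_U$. It equals $\tau$ on $\partial_0$, and $\Delta\circ e_-=w_-+w_+$. So \eqref{wind} gives \eqref{length} on $e_-(\Sigma)$, and by continuity on $U$.

\smallskip
\emph{Step 3: cutting off.}
Given $M$, use \eqref{wind} to choose $R\ge r_0$ with $w_\pm\ge M$ on $\Sigma_{[R,\infty)}$. By Lemma \ref{OU}, the map $f\colon E_-^{R+1}\to E_+^{R+1}$ extends to an area-preserving annulus map $\bar f$ of $A$. Let $\bar\Delta$ be its displacement that agrees with $\Delta$ on $E_-^{R+1}$. Choose an integer $k\ge0$ with $k+\min\bar\Delta\ge M$.

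We insert $k$ full twists in the collar $\Sigma_{[R,R+1]}$. There, write the area form $e_-^*d\lambda$ as $\omega(u,r)\,du\wedge dr$. The function $\omega$ has no zeros, by Step 1. Put
\[
\bar\omega(r)=\int_0^1\omega(s,r)\,ds,\qquad
\vartheta(u,r)=\frac1{\bar\omega(r)}\int_0^u\omega(s,r)\,ds\in\R/\Z .
\]
In the coordinates $(\vartheta,r)$ the area form is $\bar\omega(r)\,d\vartheta\wedge dr$. It is therefore preserved by
\[
\psi(\vartheta,r)=(\vartheta+k(r-R),\,r).
\]
This map slides each vector $v$ forwards along its circle, and it is the identity on the boundary of the collar. Let $s(v)$ be the integral of $d\theta$ along the slide. Then $s\ge0$, because $\theta$ increases along $c_r$ for $r\ge r_0$. Also $s=0$ at $r=R$, and $s=k$ at $r=R+1$.

Define $h=e_+\circ\psi\circ e_-^{-1}$ on $e_-(\Sigma_{[R,R+1]})$, and $h=\bar f$ elsewhere. This is an area-preserving annulus map. A displacement of $h$ is
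\[
\Delta'(z)=\begin{cases}
\Delta(z), & z\in E_-^R,\\
w_-(v)+s(v)+w_+(\psi v), & z=e_-(v),\ v\in\Sigma_{[R,R+1]},\\
\bar\Delta(z)+k, & z\notin E_-^{R+1}.
\end{cases}
\]
The boundary values of $s$ show that $\Delta'$ is continuous. Condition (a) holds in the first region, and (b) holds in the other two.
\end{proof}

\section{Main theorem}\label{final}

Theorem \ref{mainint} will follow from the next statement.

\begin{thm}\label{central}
Let $F$ be a reversible Finsler metric on $S^2$ with an unstable simple closed geodesic $\gamma$ and a prime closed geodesic $\delta$ shorter than $\gamma$. Then $P^t(F)$ grows at least quadratically.
\end{thm}

\begin{proof}
Scale $F$ so that $L(\gamma)=1$, and use the notation of Sections \ref{convex} and \ref{return}. Put $f=f_2\circ f_1$ wherever this is defined. Each interior periodic orbit of $f$ gives a closed geodesic. Each closed geodesic comes from at most two such orbits, one for each orientation.

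\smallskip
\emph{Case 1: $K_1$ and $K_2$ are points.}
By Lemma \ref{boundary}, $f$ is a diffeomorphism of $A$. By Lemma \ref{escape}(2), the geodesic $\delta$ meets $\gamma$. It does so transversely, since $\delta\neq\gamma$. It therefore gives an interior periodic point $z$ of $f$, say of minimal period $n$. Put
\[
h=f^n,\qquad \sigma=\sum_{j=0}^{n-1}(\tau_1+\tau_2\circ f_1)\circ f^j .
\]
By \eqref{exact} and \eqref{top}, the pair $(h,\sigma)$ satisfies the two identities in Lemma \ref{action}. Moreover, $h(z)=z$ and $\sigma(z)=L(\delta)\in(0,1)$. So the number of interior periodic orbits of $h$ of period at most $t$ grows at least quadratically.

An orbit of $h$ of period $q$ gives a closed geodesic of length at most $q\max\sigma$. Each closed geodesic comes from at most $2n$ orbits of $h$. This proves the theorem in Case 1.

\smallskip
\emph{Case 2: at least one $K_i$ is a disc.}
Apply Theorem \ref{extension} to both sides, with common constants $\kappa$ and $C$. Put $b=\max_{\partial_0}\tau_1+\max_{\partial_0}\tau_2$. Let $p/q\in(b,b+1)$ be a reduced fraction, and take the maps $h_1,h_2$ belonging to some
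\[
M>(b+1+2C)\,q .
\]
By (a), (b) and \eqref{length}, we have $\Delta_i'\ge-C$ on all of $A$. Give $h=h_2\circ h_1$ the displacement $\Delta'_1+\Delta'_2\circ h_1$. Its rotation number is at most $b$ on $\partial_0$, and at least $M-C>b+1$ on $\partial_\pi$. Theorem \ref{PB} gives a point $z$, necessarily interior, with $h^q(z)=z$ and
\[
\sum_{j=0}^{q-1}\Big(\Delta'_1(h^jz)+\Delta'_2(h_1h^jz)\Big)=p .
\]

Each of these $2q$ terms is at least $-C$, so each is at most $p+2qC<M$. Thus (b) never occurs along the orbit, and (a) holds at every step. Hence $z$ is a periodic point of $f$. By \eqref{length}, its closed geodesic has length at most
\[
\frac{p+2qC}{\kappa}\le\frac{b+1+2C}{\kappa}\,q .
\]

Finally, $p/q$ is the mean of $\Delta_1+\Delta_2\circ f_1$ over the orbit of $z$, and this function does not depend on $M$. So different fractions give different orbits of $f$. Lemma \ref{count} completes the proof.
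\end{proof}

\begin{proof}[Proof of Theorem \ref{mainint}]
If $P^t(F)=\infty$ for some $t$, there is nothing to prove. Otherwise Corollary \ref{choice} provides the geodesics required by Theorem \ref{central}.
\end{proof}

\end{document}
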